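\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\vartheta}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbf R}
\newcommand{\TT}{\mathbf T}
\newcommand{\KK}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\en}{\mathfrak n}
\newcommand{\fb}{\overline f}
\newcommand{\pgf}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textsl{#1}\ }

\title{The exact envelope of the averaging error\\ for one-frequency systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a system with slow actions and one fast angle, Morosi and Pizzocchero bounded the error of the averaging method by $\ep\,\en(\ep t)$, with $\en$ computed on the slow time scale. They saw numerically that this bound is often close to the envelope of the error. We construct the envelope itself. We prove that the error lies, with no remainder, on a slowly moving closed curve parametrized by the angle. This holds for $C^2$ data, for every $\ep\in(0,1]$ and for as long as the solutions exist; the frequency may vanish. The curve is produced by an iteration on slowly varying functions, with an explicit geometric error bound. Its speed is estimated with the optimal power of the distance from resonance.

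For smooth nonresonant systems the resulting estimator is attained, up to $O(\ep^\infty)$, in all but a vanishing fraction of the turns of the angle. Under a nondegeneracy condition it is attained exactly at each revolution. We also give two-sided estimates governed by a scalar linear differential equation, and apply them in closed form, for all times, to a resonant example.
\end{abstract}

\noindent\textbf{Keywords:} Averaging method, error estimates, envelopes, resonances.

\noindent\textbf{AMS Subject classification:} 34C29, 70K65, 70K70, 34E13.

\section{Introduction.}
Averaging replaces a system with slow actions and fast angles by a closed equation for the actions. If there is one angle and its frequency does not vanish, a perturbation of size $\ep$ produces an error $O(\ep)$ over times $O(1/\ep)$ \cite{Arn,Loc,SVM}. In applications $\ep$ is a given number, and one wants the actual size of the error.

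Morosi and Pizzocchero \cite{MP1} obtained a fully quantitative upper bound, through an integral inequality or a differential equation in the slow time. They later extended it to families of seminorms \cite{MP2} and applied it to satellite motions \cite{MP3}. In many of their experiments the bound is hard to distinguish from the envelope of the oscillating error. Their theorems, however, are one-sided and require a nonzero frequency. Moreover, the higher order terms are replaced by majorants, which can dominate the bound at large times (see Examples 1 and 2 below).

Higher order averaging \cite{Per,SVM} describes the error up to any power of $\ep$. For analytic systems the remainder can be made exponentially small \cite{Nei,Tre}, with explicit constants \cite{CMS,GV}. In general no change of variables removes this remainder, so estimates drawn from a normal form leave a gap. They also need $\ep$ to be small, and deteriorate over long times and near resonances.

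Here we remove the gap and these restrictions. We give up normalizing the system, and look instead for a slowly varying function of the time and the angle that represents one trajectory exactly.

The closest precedent is the two-scale formulation of Chartier, Crouseilles, Lemou and M\'ehats \cite{CCLM}. They embed a solution in the solution of a transport equation, whose datum is prepared by an asymptotic expansion so that a fixed number of derivatives stay bounded. There the frequency is constant and the slow time is bounded; a prescribed frequency vanishing at one instant is studied in \cite{CLMV}. Selecting a slowly varying solution of an oscillatory equation is also the idea of Levin's method \cite{Lev,AB}, and exact slow solutions of analytic difference equations are constructed in \cite{FS}. From outside averaging theory we borrow two devices: smearing the base point of an integral, as in Bogovski\u{\i}'s operator \cite{Bog}, and Yomdin's use of local polynomial approximations together with semialgebraic finiteness \cite{YC}.

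\pgf{1A. Setting of the problem.}
Let $\Lambda\subset\RR^d$ be open, $\TT:=\RR/2\pi\mathbf Z$ and $0<\ep\le1$. Let $f:\Lambda\times\TT\to\RR^d$, $g:\Lambda\times\TT\to\RR$ and $\omega:\Lambda\to\RR$ be of class $C^m$, $m\ge2$. \textsl{We allow $\omega$ to vanish.} The perturbed system is
\begin{equation}\label{pert}
\frac{dI}{dt}=\ep f(I,\Theta),\qquad \frac{d\Theta}{dt}=\Omega(I,\Theta):=\omega(I)+\ep g(I,\Theta),\qquad (I,\Theta)(0)=(I_0,\te_0),
\end{equation}
and we lift $\Theta$ to $\RR$. A bar denotes the mean over $\TT$. The averaged system and the rescaled error are
\begin{equation}\label{av}
\frac{dJ}{d\tau}=\fb(J),\quad J(0)=I_0;\qquad\qquad L(t):=\frac{I(t)-J(\ep t)}{\ep}.
\end{equation}
An \textsl{estimator} is a function $\en$ such that $|L(t)|\le\en(\ep t)$. An \textsl{exact profile} is a function $\LL(\tau,\te)$, $\te\in\TT$, such that
\begin{equation}\label{exact}
L(t)=\LL(\ep t,\Theta(t)).
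\end{equation}
It yields the estimator $\en(\tau)=\max_\te|\LL(\tau,\te)|$. A profile is useful only if it varies slowly: the trivial choice $\LL(\tau,\te)=L(\tau/\ep)$ has a $k$-th derivative of order $\ep^{-k}$.

\pgf{1B. Results and plan of the paper.}
The main result is Proposition \ref{main} in Section \ref{res}. It constructs an exact profile such that
\begin{equation}\label{slowintro}
|\pa_\tau^k\LL(\ep t,\te)|\le C\left(|L(t)|+\frac1{(|\omega(I(t))|+\sqrt\ep\,)^{k+1}}\right),\qquad k\le m-1 .
\end{equation}
The constant is independent of $\ep$ and of time, as long as $I$ and $J$ stay in a given compact set. The same Proposition bounds explicitly the effect of stopping the construction after $N$ iterations, and proves lower bounds showing that $\en$ is the envelope of $|L|$. Corollary \ref{cor} specializes these lower bounds to the setting of \cite{MP1}.

Proposition \ref{diff} is a lighter tool, which certifies any trial profile by means of one linear differential equation. Proposition \ref{order} applies it at an arbitrary order, on the optimal time range. Section \ref{outline} reviews the procedure and its limitations. Section \ref{examples} contains the examples, one of which shows that the exponent $k+1$ in \eqref{slowintro} cannot be lowered. The longer proofs are in the Appendices.

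\section{Main results.}\label{res}
\pgf{2A. Notations.}
i) We write $|\ |$ for the Euclidean norm and the induced operator norm. For pairs $z=(x,y)\in\RR^d\times\RR$ we use $|z|:=\max(|x|,|y|)$. The sup norm and the $C^k$ norm are $\|\ \|$ and $\|\ \|_k$.

\noindent ii) We fix a compact set $\KK\subset\Lambda$ containing $I_0$, and $\rho\in(0,1/4]$ such that the closed $\rho$-neighbourhood $\KK_\rho$ lies in $\Lambda$. Let $M\ge1$ bound $f,g,\omega$ and their first derivatives $\pa_I$, $\pa_\te$ on $\KK_\rho\times\TT$. We put
\begin{equation}\label{ell}
b:=\frac{\rho}{8M},\qquad Q:=[-b,b]\times\TT,\qquad \ell(I):=\max\Big(\frac{|\omega(I)|}{4M},\sqrt\ep\Big).
\end{equation}

\noindent iii) We fix an even function $\psi\in C_c^\infty(-b,b)$ with $\psi\ge0$ and $\int\psi=1$. We also fix a smooth $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Through paragraph 2E, $C$ denotes constants depending only on $d,m,\rho,M,\psi,\chi$ and on the $C^m$ norms of $f,g,\omega$ over $\KK_\rho\times\TT$.

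\noindent iv) A \textsl{turn} is a time interval at whose ends $\Theta$ equals two consecutive multiples of $2\pi$, and inside which it stays strictly between them.

\pgf{2B. The main Lemma: a slow inverse of the transport operator.}
For $\lambda\in\RR$, $\phi\in C_c^\infty(-b,b)$ and $h$ continuous on $Q$, define
\begin{align*}
(Sh)(\si,\te)&:=\int da\,\psi(a)\int_a^\si d\zeta\;h(\zeta,\te+\lambda(\zeta-\si)),\\
(A_\phi h)(\si,\te)&:=\int da\,\phi(a)\,h(a,\te+\lambda(a-\si)).
\end{align*}
With a fixed base point $a$, repeated differentiation in $\si$ would produce powers of $\lambda$. The mean over $a$ prevents this.

\begin{lemma}\label{inverse}
One has $\|Sh\|\le b\|h\|$ and $S1=\si$. The operators $S,A_\phi$ commute with $\pa_\te$ and with the mean over $\TT$. For $h\in C^k(Q)$, $k\ge1$,
\begin{equation}\label{comm}
(\pa_\si+\lambda\pa_\te)Sh=h,\qquad
\pa_\si^kSh=S\pa_\si^kh+\sum_{i=1}^k\binom ki A_{\psi^{(i-1)}}\pa_\si^{k-i}h .
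\end{equation}
Moreover $\|A_\phi h\|\le\|h\|\int|\phi|$. Thus $S$ is bounded on each $C^k(Q)$, uniformly in $\lambda$.
\end{lemma}

\begin{proof}
The convex function $\si\mapsto\int\psi(a)|\si-a|\,da$ equals $b$ at $\si=\pm b$, which gives the first bound. Apart from \eqref{comm}, the other assertions are immediate.

Put $T:=\pa_\si+\lambda\pa_\te$. Differentiating or integrating along the lines $\te-\lambda\si=\mathrm{const}$, we find
\[
TSh=h,\qquad STh=h-A_\psi h,\qquad TA_\phi h=0,\qquad A_\phi Th=-A_{\phi'}h .
\]
When we subtract these identities in pairs, the terms containing $\lambda\pa_\te$ cancel. We obtain $\pa_\si S=S\pa_\si+A_\psi$ and $\pa_\si A_\phi=A_\phi\pa_\si+A_{\phi'}$. Induction on $k$ gives \eqref{comm}.
\end{proof}

\pgf{2C. A second Lemma: the profile over one window.}
A \textsl{node} is a triple $(\tau_*,I_*,\te_*)$ with $I_*\in\KK$. Given a node, we put
\[
\ell:=\ell(I_*)\le1,\qquad \mu:=\ep/\ell^2\le1,\qquad I=I_*+\ell x,\qquad \ep t=\tau_*+\ell y .
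\]
We shall associate to it a function $\xi(y,\te)$, for $0\le y\le 2b/3$, and a successor at $y=b/4$.

\step{Resonant nodes: $\ell=\sqrt\ep$.}
Here \eqref{pert} reads
\begin{equation}\label{reso}
dx/dy=f(I_*+\ell x,\Theta),\qquad d\Theta/dy=\Omega(I_*+\ell x,\Theta)/\ell .
\end{equation}
For $|x|\le\rho$ the right hand sides have $C^m$ norm at most $C$, so no variable is fast. We solve \eqref{reso} on $[0,b]$ with data $(0,\te_*)$ and put $\xi(y,\te):=x(y)$. Then $\|\xi\|\le\rho/8$ and $\|\xi\|_m\le C$. The successor is the value of $(\ep t,I,\Theta)$ at $y=b/4$.

\step{Nonresonant nodes: $\ell>\sqrt\ep$.}
As is customary, we take the angle as independent variable. Put
\[
\lambda:=\frac{\ell\,\omega(I_*)}{\ep},\qquad p(x,\te):=\frac{\omega(I_*)}{\Omega(I_*+\ell x,\te)},\qquad
F(z,\te):=p(x,\te)\,\big(f(I_*+\ell x,\te),\,1\big),
\]
where $z=(x,y)$; note that $|\lambda|=4M/\mu$. If $d\Theta=\lambda\,d\si$, system \eqref{pert} becomes $dz/d\si=F(z,\Theta)$. Let $Y_0(\si)$ solve the averaged equation $dY_0/d\si=\overline F(Y_0)$, $Y_0(0)=0$. Define $Y_N=(x_N,y_N)$ on $Q$ by
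\begin{equation}\label{iter}
Y_N:=Sh-(Sh)(0,\te_*),\qquad h(\si,\te):=F(Y_{N-1}(\si,\te),\te).
\end{equation}
By Lemma \ref{inverse},
\begin{equation}\label{transp}
(\pa_\si+\lambda\pa_\te)Y_N=F(Y_{N-1},\te),\qquad Y_N(0,\te_*)=0 .
\end{equation}
For $N=\infty$ we read $N-1=\infty$ and $16^{-N}=0$.

\begin{lemma}\label{window}
For $|x|\le\rho$ one has $8/9\le p\le8/7$ and $|\pa_zF|\le M$. The functions $Y_N$ are well defined, with $\|Y_N\|\le\rho/2$, and converge in $C^m(Q)$ to a limit $Y_\infty$. For $1\le N\le\infty$,
\begin{equation}\label{Ybounds}
\|Y_N-Y_{N-1}\|\le32\,\mu\,16^{-N},\qquad \|\pa_\te Y_N\|\le\mu .
\end{equation}
For each $\te$, the map $y_N(\cdot,\te)$ is a diffeomorphism onto an interval containing $[0,2b/3]$. The function $\xi$ defined by
\begin{equation}\label{xi}
\xi(y_N(\si,\te),\te)=x_N(\si,\te)
\end{equation}
satisfies $|\pa_y\xi|\le3M/2$ and $\|\xi\|_m\le C$.
\end{lemma}

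\begin{proof} See Appendix \ref{appA}. \end{proof}

The last component of $(\hat x,\hat y)(\si):=Y_N(\si,\te_*+\lambda\si)$ vanishes at $0$ and has derivative at least $8/9$. Hence $\hat y(\hat\si)=b/4$ for exactly one $\hat\si\in(0,b)$. The successor of the node is $(\tau_*+\ell b/4,\ I_*+\ell\hat x(\hat\si),\ \te_*+\lambda\hat\si)$.

\pgf{2D. A third Lemma, on maximum points.}
The angle at which a profile is largest may jump as $\tau$ varies, and the trajectory may then miss it. The next statement bounds the number of jumps that matter, with no genericity assumption.

\begin{lemma}\label{select}
Let $r\ge1$ and $G\in C^r([0,1]\times[0,2\pi],\RR^d)$. For each integer $n\ge1$ there are a set $E$ of at most $c\,n^3$ points and a continuous function $\te^*:[0,1]\setminus E\to[0,2\pi]$ such that
\[
|G(u,\te^*(u))|\ge\max_\te|G(u,\te)|-c\,n^{-r}\|G\|_r .
\]
The constant $c$ depends only on $d$ and $r$.
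\end{lemma}

\begin{proof} See Appendix \ref{appB}. \end{proof}

\pgf{2E. The main Proposition.}
Fix $1\le N\le\infty$. Starting from $(0,I_0,\te_0)$ and taking successors, we obtain triples $(\tau_j,I_j,\te_j)$; the process continues as long as $I_j\in\KK$. Let $\ell_j:=\ell(I_j)$, let $\xi_j$ be the function associated to the $j$-th node, and put
\[
X_j(\tau,\te):=I_j+\ell_j\,\xi_j\Big(\frac{\tau-\tau_j}{\ell_j},\te\Big),\qquad 0\le\tau-\tau_j\le\frac23\,b\,\ell_j .
\]
By \eqref{ell},
\begin{equation}\label{ratio}
|\ell(I)-\ell_j|\le\ell_j/32\qquad\text{if }|I-I_j|\le\ell_j\rho/2 .
\end{equation}
This applies to $I_{j+1}$, so $X_j$ is defined on all of $[\tau_j,\tau_{j+2}]$. On the \textsl{window} $[\tau_j,\tau_{j+1}]$ we set, with $X_{-1}:=X_0$,
\begin{equation}\label{glue}
X:=X_{j-1}+\chi\Big(\frac{\tau-\tau_j}{\tau_{j+1}-\tau_j}\Big)(X_j-X_{j-1}),\qquad
\LL_N:=\frac{X-J}{\ep},\qquad \en_N:=\max_\te|\LL_N(\cdot,\te)| .
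\end{equation}
The function $\LL_N$ is $C^m$, also across the nodes. For $N=\infty$ we simply write $\LL$ and $\en$.

\begin{prop}\label{main}
Assume that $I_0,\dots,I_\nu\in\KK$ and $(16M)^\nu16^{-N}\le\rho/4$. Let $U\le\tau_{\nu+1}$, and let $J$ exist on $[0,U]$ with values in $\KK$. Put $\Delta_j:=[\tau_j,\tau_{j+1}]\cap[0,U]$ for $j\le\nu$. Then the solution of \eqref{pert} exists on $[0,U/\ep]$, and the following holds.

\smallskip\noindent
i) For $\ep t\in\Delta_j$,
\begin{equation}\label{err}
|L(t)-\LL_N(\ep t,\Theta(t))|\le\delta_j:=\frac{3M(16M)^j}{\ell_j}\,16^{-N},
\end{equation}
and so $|L(t)|\le\en_N(\ep t)+\delta_j$. In particular $\LL$ is an exact profile, and $|L(t)|\le\en(\ep t)$.

\smallskip\noindent
ii) Let $N=\infty$. For $\tau=\ep t\in[0,U]$ and all $\te$,
\begin{align}
|\pa_\tau^k\LL(\tau,\te)|&\le C\big(|L(t)|+\ell(I(t))^{-k-1}\big)&&(k\le m-1),\label{slow1}\\
|\pa_\tau^k\pa_\te^i\LL(\tau,\te)|&\le C\,\ell(I(t))^{-k-1}&&(i\ge1,\ k+i\le m).\label{slow2}
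\end{align}

\noindent
iii) Suppose that, on some time interval, $|\LL_N(\ep t,\cdot)|$ has a maximum point $\te^*(t)\in\RR$ depending continuously on $t$, and that $\Theta-\te^*$ changes by at least $2\pi$. Then $|L(t)|\ge\en_N(\ep t)-\delta_j$ at some time of this interval, where $\ep t\in\Delta_j$. For $N=\infty$ this means $|L(t)|=\en(\ep t)$.

\smallskip\noindent
iv) Let $N=\infty$, and let $n\ge1$ be any integer. With at most $Cn^3$ exceptions, each turn contained in $\Delta_j/\ep$ includes a time at which
\begin{equation}\label{contact}
0\le\en(\ep t)-|L(t)|\le C\,n^{1-m}\Big(\max_{\Delta_j}\en+\frac1{\ell_j}\Big).
\end{equation}
\end{prop}

\begin{proof}
Existence, i) and ii) are proved in Appendix \ref{appC}. Under the assumptions of iii), at some time $\Theta=\te^*$ modulo $2\pi$, and we apply \eqref{err} there.

To prove iv), rescale $\Delta_j$ to $[0,1]$. Its length is at most $\ell_j\le1$. By ii) and \eqref{ratio}, the rescaled profile has $C^{m-1}$ norm at most $C(\max_{\Delta_j}\en+1/\ell_j)$. Apply Lemma \ref{select} with $r=m-1$, and discard the turns that meet $E$; there are at most two for each point of $E$. During a remaining turn, $\Theta$ minus a fixed multiple of $2\pi$ goes from one end of $[0,2\pi]$ to the other, while $\te^*$ is continuous with values in $[0,2\pi]$. The two functions therefore agree at some time, and \eqref{exact} gives \eqref{contact} there.
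\end{proof}

\noindent\textbf{Remarks. i)} For $N=\infty$ the numerical condition is void, and the proof shows that the nodes lie on the solution of \eqref{pert}. So the Proposition applies to \textsl{every} interval $[0,U]$ on which both solutions exist: take any $\KK$ containing them. If they stay in $\KK$ forever, it applies on $[0,\infty)$ with the same constants, since $\tau_{j+1}-\tau_j\ge b\sqrt\ep/4$.

\noindent\textbf{ii)} If $\omega\ne0$ on $\KK$, the number of windows in $[0,U]$ is bounded independently of $\ep$. Then \eqref{err} is $O(16^{-N})$ uniformly in $\ep$. In general, for $N=\infty$, \eqref{ratio} shows that there are at most $1+100M\rho^{-1}\int_0^Ud\tau/\ell(I(\tau/\ep))$ windows. A passage through a resonance with $|d\omega(I)/d\tau|$ bounded below contributes $O(\log(1/\ep))$ of them.

\noindent\textbf{iii)} When $\mu=\ep/\ell_j^2$ is small, the number of turns in a window is of order $1/\mu$. Taking $n\simeq\mu^{-1/4}$, for instance, the exceptional turns are a fraction $O(\mu^{1/4})$ of the total, and the factor $n^{1-m}$ in \eqref{contact} is $O(\mu^{(m-1)/4})$. This is uniform in time and in the distance from resonances.

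\pgf{2F. Two-sided estimates from a differential equation.}
Let $J$ exist on $[0,U)$, $U\le\infty$. Put $B:=\pa_I\fb(J)$ and let $dR/d\tau=BR$, $R(0)=1$. Choose $\kappa\ge1$ and a continuous function $\alpha$ such that
\begin{equation}\label{propag}
|R(\tau)R(\tau')^{-1}|\le\kappa\exp\int_{\tau'}^\tau\alpha\qquad(0\le\tau'\le\tau<U).
\end{equation}
Consider $C^1$ functions $V(\tau,\te)\in\RR^d$ and $W(\tau,\te)\in GL(d,\RR)$, with $V(0,\te_0)=0$. Let $r(\tau)>0$ be continuous and such that $Z:=J+\ep(V+W\eta)\in\Lambda$ whenever $|\eta|\le r(\tau)$. For these $\eta$ put
\begin{equation}\label{P}
P(\tau,\te,\eta):=\frac1\ep\,W^{-1}\Big(f(Z,\te)-\pa_\tau Z-\frac1\ep\,\Omega(Z,\te)\,\pa_\te Z\Big).
\end{equation}

\begin{prop}\label{diff}
Assume $|P-B\eta|\le\gamma_0(\tau)+\gamma_1(\tau)|\eta|$ for $|\eta|\le r(\tau)$ and all $\te$, with $\gamma_0,\gamma_1\ge0$ continuous. Assume also that the solution of
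\begin{equation}\label{delta}
d\delta/d\tau=(\alpha+\kappa\gamma_1)\,\delta+\kappa\gamma_0,\qquad\delta(0)=0
\end{equation}
satisfies $\delta<r$ on $[0,U)$. Then the solution of \eqref{pert} exists on $[0,U/\ep)$, and
\[
|L(t)-V(\ep t,\Theta(t))|\le\delta(\ep t)\max_\te|W(\ep t,\te)| .
\]
\end{prop}

\begin{proof}
Define $\eta(\tau)$ by $I(t)=Z(\ep t,\Theta(t),\eta(\ep t))$. Then $\eta(0)=0$ and $d\eta/d\tau=P(\tau,\Theta,\eta)$. As long as $|\eta|\le r$, variation of constants gives
\[
|\eta(\tau)|\le\kappa\int_0^\tau d\tau'\,e^{\int_{\tau'}^\tau\alpha}\,(\gamma_0+\gamma_1|\eta|)(\tau').
\]
Gronwall's lemma yields $|\eta|\le\delta<r$, so $|\eta|$ never reaches $r$. On each compact subinterval of $[0,U/\ep)$ the solution thus stays in a compact subset of $\Lambda\times\TT$, and can be continued.
\end{proof}

We now take for $V$ the usual two-scale expansion. Its validity for bounded $\tau$, and the extension of averaging to all times under exponential stability, are classical \cite{Per,SVM}. The next statement shows that the explicit bound \eqref{delta} reproduces the full order of the expansion.

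\begin{prop}\label{order}
Let $J([0,U))$ lie in a compact subset of $\Lambda$ on which $\omega\ne0$. Let \eqref{propag} hold with a constant $\alpha\ne0$, and put $w(\tau):=\max(1,e^{\alpha\tau})$. There are functions $V_0,\dots,V_{m-1}$ and constants $c,C>0$, all independent of $\ep$, with the following property. Proposition \ref{diff} applies to $V=\sum_{j<m}\ep^jV_j$ on the set where $\ep w\le c$, and gives there
\begin{equation}\label{ordest}
|L(t)-V(\ep t,\Theta(t))|\le C\,\ep^{m-1}w(\ep t)^m .
\end{equation}
The $V_j$ are obtained by quadratures in $\te$ and linear differential equations in $\tau$, and $|V_j|\le Cw^{j+1}$.
\end{prop}

\begin{proof} See Appendix \ref{appD}. \end{proof}

For $\alpha<0$ the estimate is uniform on $[0,U)$, even if $U=\infty$. A constant $\alpha>0$ can always be found; the range is then $\tau\le\alpha^{-1}\log(c/\ep)$, which is optimal by Example 5.

\begin{cor}\label{cor}
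Let $J$ exist on $[0,U]$, $U<\infty$, and let $\KK$ be a compact neighbourhood of $J([0,U])$ on which $\omega\ne0$. For small $\ep$ the exact profile $\LL$ is defined on $[0,U]$, and $\LL=V_0+O(\ep)$. Furthermore:

\smallskip\noindent
i) Let $f,g,\omega$ be $C^\infty$, and fix $a>0$ and an integer $K\ge1$. All turns but $O(\ep^{-a})$ contain a time at which $\en(\ep t)-|L(t)|=O(\ep^K)$. There is also $h\ge0$, with $\|h\|_K=O(\ep^K)$, such that $\en-h$ is an estimator and is attained exactly within unit time of each of these turns.

\smallskip\noindent
ii) Let $m\ge3$ and $q\in C^2(\RR^d,\RR)$, for example $q=|\ |^2$ or a linear form. Suppose that, for $\tau$ in a closed interval $\Delta\subset[0,U]$, the function $q(V_0(\tau,\cdot))$ has a unique maximum point on $\TT$, which is nondegenerate. Then, for small $\ep$, the inequality
\[
q(L(t))\le\max_\te q(\LL(\ep t,\te))
\]
becomes an equality in every subinterval of $\Delta/\ep$ over which $\Theta$ changes by $3\pi$.
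\end{cor}

\begin{proof}
By Proposition \ref{order}, $I$ stays in $\KK$ and $L=V_0(\ep t,\Theta)+O(\ep)$. So Proposition \ref{main} applies, with a bounded number of windows and bounded right hand sides in \eqref{slow1}, \eqref{slow2}. The difference $\LL-V_0$ is uniformly Lipschitz in $\tau$. It is $O(\ep)$ along the trajectory, which visits each $\te$ within a slow time $O(\ep)$. Hence it is $O(\ep)$ everywhere.

i) The construction of $\LL$ does not depend on $m$. Use \eqref{contact} with $n=\lceil\ep^{-a/3}\rceil$ and $m$ large. In each nonexceptional turn we get a time $t_i$ at which the gap $\en-|L|$ is $O(\ep^{2K})$. Fix a smooth $\beta\ge0$ supported in $[-1,1]$, with $\beta(0)=1$. For each $i$ in succession, subtract from the current estimator the largest multiple of $\beta(\tau/\ep-t_i)$ that leaves it an estimator. The coefficient is $O(\ep^{2K})$. By maximality the gap then vanishes somewhere in $[t_i-1,t_i+1]$, and later subtractions preserve this zero. The supports have bounded overlap, so the sum $h$ of the subtracted terms has $\|h\|_K=O(\ep^K)$.

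ii) By \eqref{slow2}, $\pa_\te^3\LL$ is bounded. By interpolation, $\LL(\tau,\cdot)\to V_0(\tau,\cdot)$ in $C^2(\TT)$, uniformly in $\tau$. So for small $\ep$ the maximum point of $q(\LL(\tau,\cdot))$ is unique, hence continuous in $\tau$, and converges uniformly to that of $q(V_0(\tau,\cdot))$. While $\Theta$ changes by $3\pi$ this point moves by $o(1)$, so $\Theta$ meets it. We conclude by \eqref{exact}.
\end{proof}

\section{An outline of the procedure, and its limits.}\label{outline}
\pgf{3A. The steps.}
After choosing $\KK,\rho,M$ and $N$, one proceeds as follows.

\noindent i) At a nonresonant node, solve the averaged equation for $Y_0$ and apply \eqref{iter} $N$ times. At a resonant node, solve \eqref{reso}.

\noindent ii) Find $\xi$ and the next node. In the nonresonant case this means inverting monotone functions of one variable.

\noindent iii) Repeat up to time $U$, and form $\LL_N$, $\en_N$ and $\delta_j$.

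\smallskip
All the iterates have $C^m$ norms bounded independently of $\ep$. In the iteration the fast rotation enters only through a known linear phase: on the $k$-th Fourier coefficient in $\te$,
\[
(Sh)_k(\si)=\int_{-b}^bd\zeta\,\Big(\int_{-b}^\zeta\psi-\mathbf 1_{\zeta>\si}\Big)\,e^{ik\lambda(\zeta-\si)}\,h_k(\zeta).
\]
As in \cite{MP1}, the existence of the perturbed solution is a conclusion of the slow computation. Since \eqref{err} is a vector estimate, it bounds every seminorm of $L$, as in \cite{MP2}, and the proof of Proposition \ref{main} iii) gives the matching lower bound. Since $X$ does not depend on $J$, it also represents the error of any higher order averaging scheme.

\pgf{3B. What is not claimed.}
The constants in \eqref{err} are crude, and we have not tested the iteration numerically. For hand computations Proposition \ref{diff} is more convenient. Inside the classical resonant zone $|\omega|\lesssim\sqrt\ep$ the construction is just integration on the time scale $\ep^{-1/2}$, so a trajectory captured there needs a number of windows of order $U/\sqrt\ep$. Finally, exact contact at \textsl{each} revolution is proved only when a maximum point can be followed continuously. In the general case we have Proposition \ref{main} iv) and Corollary \ref{cor} i).

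\section{Examples.}\label{examples}
In all examples $g=0$, and $\te_0=0$ unless stated otherwise. We write $\en_{\rm MP}$ for any estimator provided by Propositions 2.4 and 2.5 of \cite{MP1}. By the inequality that defines it,
\begin{equation}\label{MP}
\en_{\rm MP}(\tau)\ge\ep\,|R(\tau)|\int_0^\tau d\tau'\,|R(\tau')^{-1}|\,c(\tau',0),
\end{equation}
where $c$ is the majorant so named in paragraph 2C of \cite{MP1}.

\pgf{Example 1: leaving a resonance.}
Take $\Lambda=(0,\infty)$, $\omega=I$, $f=1-\cos\te$, as in Example 3 of \cite{MP1}. The substitution $(I,t,\ep,L)\mapsto(I/I_0,\,I_0t,\,\ep/I_0^2,\,I_0L)$ reduces us to $I_0=1$. We assume $\ep\le1/25$, which covers all the cases plotted for this example in \cite{MP1}. Here $J=1+\tau$ and $B=0$, so $\kappa=1$, $\alpha=0$. With $x:=1/J$, put
\begin{gather*}
V_0=-x\sin\te,\qquad V_1=x^3\big(\cos\te+\tfrac14\cos2\te\big)-\tfrac54,\qquad
V_2=3x^5\big(\sin\te+\tfrac18\sin2\te\big)-xV_0V_1,\\
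V=V_0+\ep V_1+\ep^2V_2,\qquad W=(1+\ep xV)^{-1}.
\end{gather*}
We claim that
\begin{equation}\label{ex1}
|L(t)-V(\ep t,\Theta(t))|\le28\,\ep^2\qquad\text{for all }t\ge0 .
\end{equation}
Substitution in \eqref{P} gives
\begin{gather*}
P=W^{-1}P_0+\ep\,\pa_\tau(xV)\,W\eta+\ep x\,\pa_\te V\,W^2\eta^2,\\
P_0=-\ep^2\Big[\pa_\tau V_2+\pa_\te\big(V_0V_2+\tfrac12(V_1+\ep V_2)^2\big)\Big].
\end{gather*}
Since $0<x\le1$ and $-\frac34\le\cos\te+\frac14\cos2\te\le\frac54$, we have
\begin{gather*}
|V_1|\le2,\qquad|\pa_\te V_1|\le1.5x^3,\qquad|\pa_\tau V_1|\le3.75x^4,\\
|V_2|\le5.4x^2,\qquad|\pa_\te V_2|\le7.3x^2,\qquad|\pa_\tau V_2|\le25x^3 .
\end{gather*}
It follows that $|P_0|\le\ep^2(42x^3+0.7x^2)$, $|W^{\pm1}|\le1.05$, $|\pa_\tau(xV)|\le2.3x^2$ and $|\pa_\te V|\le1.1x$. With $r=1/10$ we may therefore take $\gamma_0=\ep^2(45x^3+x^2)$ and $\gamma_1=0.11x^2$. Then $\delta\le23.5\,e^{0.11}\ep^2<r$, and Proposition \ref{diff} gives \eqref{ex1}.

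In particular, all limit values of $L$ as $t\to\infty$ lie within $28\ep^2$ of $-5\ep/4$. On the other hand $c(\tau,0)\ge12x^4$, so \eqref{MP} gives $\liminf_{\tau\to\infty}\en_{\rm MP}\ge4\ep$. For small $\ep$ the latter exceeds the true value by a factor close to $16/5$.

\pgf{Example 2: two damping rates.}
Take $\Lambda=\RR^2$, $\omega=1$, $f=(-I^1+\cos\te,\,-2I^2)$. For $W=1$ and
\[
V=\frac1{1+\ep^2}\,\big(\sin\te+\ep\cos\te-\ep e^{-\tau},\ 0\big)
\]
one has $P=B\eta$. Thus $\delta=0$ and $V$ is an exact profile. The corresponding estimator $(1+\ep^2)^{-1/2}+\ep e^{-\tau}/(1+\ep^2)$ is bounded, and is attained in every turn. Here $R=\mathrm{diag}(e^{-\tau},e^{-2\tau})$ and $c\ge2$, so $\en_{\rm MP}\ge2\ep\sinh\tau$. (In this diagonal case the componentwise bounds of \cite{MP2} also avoid the exponential growth.)

\pgf{Example 3: the exponent in \eqref{slow1} is optimal.}
Take $\Lambda=\RR^2$, $\omega=I^1$, $f=(1,\cos\te)$ and $I_0=(v,0)$, with $0<v\le1$. Then $L^1=0$ and $L^2=\int_0^t\cos\Theta$. With $u:=d\Theta/dt=v+\ep t$, two integrations by parts give
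\[
L^2-\frac{\sin\Theta}u=\ep\,\frac{1-\cos\Theta}{u^3}+3\ep^2\int_0^tdt'\,\frac{1-\cos\Theta}{u^4}\ \in\ \Big[0,\frac{2\ep}{v^3}\Big].
\]
Fix $k\ge1$ and let $v\ge c_k\sqrt\ep$, with $c_k$ large. The slow times at which $\Theta=\pi/2$ modulo $2\pi$ are at most $2\pi\ep/v$ apart. So we can choose $k+1$ of them in $[0,v]$, at mutual distances at least $v/2k$.

At these points the $k$-th divided difference of $1/(v+\tau)$ has modulus at least $(2v)^{-k-1}$. That of the remainder is at most $(k+1)(2k/v)^k\,2\ep/v^3$, which is less than half as much when $c_k$ is large. Consequently \textsl{every} exact profile of class $C^k$ satisfies
\[
\max_{0\le\tau\le v}|\pa_\tau^k\LL(\tau,\pi/2)|\ge\tfrac12\,k!\,(2v)^{-k-1}.
\]
On this interval $\ell(I)$ is of order $v$, while $|L|\le2/v$.

\pgf{Example 4: an error beyond all orders.}
Take $\Lambda=\RR^2$, $\omega=1$, $I_0=0$ and $f=(1,\phi(I^1)\cos\te)$, with $0\ne\phi\in C_c^\infty(0,1)$. For $\ep t\ge1$,
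\[
L(t)=\Big(0,\ \frac1\ep\int du\,\phi(u)\cos(u/\ep)\Big).
\]
This is nonzero except for a discrete set of values of $1/\ep$. Every coefficient $V_j$ is a multiple of $\phi^{(j)}(\tau)$ and vanishes for $\tau\ge1$, so no order of averaging detects this error. By contrast, for $\tau\ge2$ the profile of Proposition \ref{main} does not depend on $\te$, and therefore $\en(\ep t)=|L(t)|$.

\pgf{Example 5: the range of Proposition \ref{order} is optimal.}
Take $\Lambda=\RR$, $\omega=1$, $f=I+I^2+\cos\te$, $I_0=0$, $\te_0=-\pi/2$. Then $J=0$, $\alpha=1$ and $V_0=\sin\te+e^\tau$. Fix a small $c'>0$. By \eqref{ordest}, for small $\ep$ we have $I\in[c'/2,2c']$ when $\ep e^\tau=c'$. By the classical averaging theorem, $I$ reaches $2$ after a further bounded slow time. From then on $dI/d\tau\ge I^2$, so the solution blows up at $\tau=\log(1/\ep)+O(1)$.

\appendix
\section{Appendix. Proof of Lemma \ref{window}.}\label{appA}
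\step{Step 1. Bounds on $F$.}
At a nonresonant node $|\omega(I_*)|=4M\ell$, $\ell\le1/4$ and $\ep<\ell^2\le\ell/4$. For $|x|\le\rho\le1/4$,
\[
|\Omega(I_*+\ell x,\te)-\omega(I_*)|\le M\ell\rho+M\ep\le|\omega(I_*)|/8 .
\]
Hence $8/9\le p\le8/7$ and $|\pa_xp|\le p^2(1+\ep)/4\le1/2$. It follows that $|F|\le8M/7$ and $|\pa_zF|\le M/2+8M\ell/7\le M$. Each derivative of $\Omega(I_*+\ell x,\te)$ of positive order carries a factor $\ell$ or $\ep$. So $\|1/p\|_m\le C$ and $\|F\|_m\le C$. In particular $Y_0$ exists on $[-b,b]$, with $\|Y_0\|\le\rho/7$, $\|\pa_\si Y_0\|\le8M/7$ and $\|Y_0\|_m\le C$.

\step{Step 2. Contraction.}
Note that $bM=\rho/8\le1/32$. By Lemma \ref{inverse}, the map $Y_{N-1}\mapsto Y_N$ sends the ball $\|Y\|\le\rho/2$ of $C(Q)$ into the ball of radius $2b\cdot8M/7=2\rho/7$. Its Lipschitz constant is at most $2bM\le1/16$. Thus $Y_N$ converges uniformly.

\step{Step 3. First derivatives.}
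By \eqref{comm},
\[
\pa_\si Y_N=S\big[\pa_zF(Y_{N-1},\cdot)\,\pa_\si Y_{N-1}\big]+A_\psi F(Y_{N-1},\cdot).
\]
So $\|\pa_\si Y_N\|\le\|\pa_\si Y_{N-1}\|/32+8M/7$, and $\|\pa_\si Y_N\|\le6M/5$ by induction. Since $A_\psi$ is a mean, the last component of the same identity gives
\begin{equation}\label{mono}
\pa_\si y_N\ge\frac89-b\cdot\frac12\cdot\frac{6M}5\ge\frac45 .
\end{equation}
From \eqref{transp} we get $\|\pa_\te Y_N\|\le(8/7+6/5)M/|\lambda|\le3\mu/5$.

\step{Step 4. The first increment.}
If $h$ does not depend on $\te$, then $(Sh)(\si)-(Sh)(0)=\int_0^\si h$. Therefore $Y_1-Y_0=H-H(0,\te_*)$, where $H:=S[F(Y_0,\cdot)-\overline F(Y_0)]$. Now $\overline H=0$ and $\pa_\te H=\pa_\te Y_1$. Since the mean distance between points of $\TT$ is $\pi/2$, we have $\|H\|\le(\pi/2)(3\mu/5)\le\mu$. Hence $\|Y_1-Y_0\|\le2\mu$, and Step 2 gives the first bound in \eqref{Ybounds}.

\step{Step 5. Higher derivatives.}
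Let $1\le k\le m$. Suppose that $Y_N$ converges in $C^{k-1}$ and $\|Y_N\|_{k-1}\le C$. For a derivative $D$ of order $k$, \eqref{comm} and the chain rule give
\[
DY_N=T_N\,DY_{N-1}+G_N,\qquad T_Nh:=S[\pa_zF(Y_{N-1},\cdot)h].
\]
The term $G_N$ involves only derivatives of $Y_{N-1}$ of order less than $k$. By Lemma \ref{inverse} it converges uniformly, and $\|G_N\|\le C$. The operators $T_N$ converge in norm on $C(Q)$, and their norms are at most $1/32$. It follows that $\|DY_N\|\le C$ and that $DY_N$ converges uniformly. By induction, $Y_N$ converges in $C^m$ and $\|Y_N\|_m\le C$. All the previous bounds pass to $N=\infty$.

\step{Step 6. Inversion.}
From $S1=\si$ and $|p-1|\le1/7$ we get $|y_N-\si|\le2b/7$. So the range of $y_N(\cdot,\te)$ contains $[-5b/7,5b/7]$. The assertions on $\xi$ now follow from \eqref{mono}, Step 5 and the implicit function theorem. In particular $|\pa_y\xi|\le(6M/5)(5/4)=3M/2$. \qed

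\section{Appendix. Proof of Lemma \ref{select}.}\label{appB}
We use three standard facts \cite[Chapters 2 and 3]{vdD}. A set defined from semialgebraic sets by a first order formula is semialgebraic. A semialgebraic function of one variable has finitely many discontinuities. In a semialgebraic family of finite sets, the cardinalities are bounded.

Divide $[0,1]\times[0,2\pi]$ into $n$ columns, each made of $n$ equal closed cells, and fix a column. On its $i$-th cell, Taylor's formula gives a polynomial $G_i$ of degree less than $r$ with $|G-G_i|\le c_1n^{-r}\|G\|_r$. Let $v_i(u)$ be the maximum of $|G_i(u,\cdot)|$ over the cell, and let $\te_i(u)$ be its least maximum point.

The functions $\te_i$ and $\mathrm{sign}(v_i-v_{i'})$ are semialgebraic, jointly in $u$, the coefficients of the polynomials and the corners of the cells. By the facts above, each of them has at most $c_2(d,r)$ discontinuities in $u$. Let $E$ consist of all these points, for all columns, together with the ends of the columns. Then $E$ has at most $c\,n^3$ points.

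On a component of $[0,1]\setminus E$, the least index $i$ maximizing $v_i(u)$ is constant. There we put $\te^*:=\te_i$, which is continuous. Passing from $G$ to the $G_i$ and back, we see that $|G(u,\te^*(u))|$ is within $2c_1n^{-r}\|G\|_r$ of the maximum. \qed

\section{Appendix. Proof of Proposition \ref{main}, items i) and ii).}\label{appC}
Put $t_j:=\tau_j/\ep$. Whenever the solution of \eqref{pert} exists at time $t_j$, let
\[
e_j:=\frac{\ell_j}\ep\,|I(t_j)-I_j|+|\Theta(t_j)-\te_j|+16^{-N}.
\]

\step{Step 1. If $I_j\in\KK$ and $e_j\le\rho/4$, the solution exists for $0\le\ep t-\tau_j\le2b\ell_j/3$, and}
\begin{equation}\label{onestep}
|I(t)-X_j(\ep t,\Theta(t))|\le3M\ep\,e_j/\ell_j,\qquad e_{j+1}\le16M\,e_j .
\end{equation}
We use the variables of paragraph 2C at the $j$-th node, and write $e:=e_j$.

Suppose the node is resonant. Since $|x(0)|\le\rho/4$ and $|dx/dy|\le M$, the true solution of \eqref{reso} stays in $|x|\le\rho/2$ for $y\in[0,b]$. In the norm $|x|+|\Theta|$ the right hand side of \eqref{reso} has Lipschitz constant at most $3M$. So the true solution and the one issuing from the node stay within a distance $\exp(3Mb)\,e\le1.1\,e$. As $\ep=\ell_j^2$, this and \eqref{ratio} give \eqref{onestep}.

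Suppose now the node is nonresonant. The true solution is described by $z=(x,y)$, where
\[
dz/d\si=F(z,\Theta(t_j)+\lambda\si),\qquad z(0)=\big((I(t_j)-I_j)/\ell_j,\,0\big).
\]
Compare it with $\tilde z(\si):=Y_N(\si,\Theta(t_j)+\lambda\si)$. By \eqref{transp} and \eqref{Ybounds} we have $|z(0)-\tilde z(0)|\le\mu(e-16^{-N})$. Moreover, as long as $|x|\le\rho$,
\[
|d(z-\tilde z)/d\si|\le M\big(|z-\tilde z|+32\mu\,16^{-N}\big).
\]
Since $Mb\le1/32$, Gronwall's lemma gives $|z-\tilde z|\le1.1\,\mu e<\rho/2$. Thus $z$ exists on $[0,b]$, and $y(b)\ge8b/9$. While $y\le2b/3$, \eqref{xi} and the bound on $\pa_y\xi$ give
\[
|x-\xi(y,\Theta)|\le(1+3M/2)\,1.1\,\mu e\le3M\mu e .
\]
This is the first inequality in \eqref{onestep}.

Next, by \eqref{Ybounds}, $|z-(\hat x,\hat y)|\le2.1\,\mu e$ on $[0,b]$. Let $\si'$ be defined by $y(\si')=b/4=\hat y(\hat\si)$. Then $|y(\si')-y(\hat\si)|\le2.1\,\mu e$. As $dy/d\si\ge8/9$ and $|dx/dy|\le M$, we obtain
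\[
|\lambda|\,|\si'-\hat\si|\le\tfrac98\cdot2.1\cdot4Me\le9.5\,Me,\qquad|x(\si')-\hat x(\hat\si)|\le4.2\,M\mu e .
\]
Together with \eqref{ratio}, this gives $e_{j+1}\le\frac{33}{32}\,4.2\,Me+9.5\,Me+e\le16Me$.

\step{Step 2. Existence and item i).}
We have $e_0=16^{-N}$. By induction, Step 1 applies to all $j\le\nu$, with $e_j\le(16M)^j16^{-N}$. On $\Delta_j$ the function $X$ is a convex combination of $X_{j-1}$ and $X_j$. So \eqref{onestep} and \eqref{ratio} give \eqref{err}.

\medskip
From now on $N=\infty$. Then $e_j=0$, and $I(t)=X_j(\ep t,\Theta(t))$ on the whole domain of $X_j$. In Steps 3 and 4 we fix $j$ and drop it from $\xi_j,\ell_j$. The symbol $O_k(s)$ denotes a function of $(y,\te)\in[0,2b/3]\times\TT$ whose $C^k$ norm is at most $Cs$.

\step{Step 3. One has}
\begin{equation}\label{local}
\pa_\te\xi=O_{m-1}(\mu),\qquad\pa_y\xi-\fb(X_j)=O_{m-2}(\mu).
\end{equation}
At a resonant node $\mu=1$, and this follows from $\|\xi\|_m\le C$. At a nonresonant node, apply $\pa_\si+\lambda\pa_\te$ to \eqref{xi} and use \eqref{transp}. The result is
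\begin{equation}\label{pde}
\pa_y\xi+\lambda\,q\,\pa_\te\xi=f(X_j,\te),\qquad q:=\Omega(X_j,\te)/\omega(I_j).
\end{equation}
Solving for $\pa_\te\xi$ gives the first relation in \eqref{local}. Since $\ep/|\omega(I_j)|\le\mu$, we infer $\pa_\te q=O_{m-1}(\mu)$, and hence $q-\overline q=O_{m-1}(\mu)$. The mean of \eqref{pde} is therefore
\[
\overline{\pa_y\xi}-\overline{f(X_j,\cdot)}=-\lambda\,\overline{(q-\overline q)\,\pa_\te\xi}=O_{m-1}(\mu).
\]
The first relation in \eqref{local} also gives $\pa_y\xi-\overline{\pa_y\xi}=O_{m-2}(\mu)$ and
\[
\overline{f(X_j,\cdot)}-\fb(X_j)=\frac1{2\pi}\int_\TT d\te'\,\big[f(X_j(y,\te'),\te')-f(X_j(y,\te),\te')\big]=O_{m-1}(\mu).
\]
Adding these three relations proves the second one in \eqref{local}.

\step{Step 4. Comparison with the averaged flow.}
Define $f_1:=\fb$ and $f_{k+1}:=(\pa_If_k)\fb$. Then $f_k$ is $C^{m+1-k}$ and $d^kJ/d\tau^k=f_k(J)$. The functions $r_k:=\pa_\tau^kX_j-f_k(X_j)$ satisfy
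\[
r_{k+1}=\ell^{-1}\pa_yr_k+\pa_If_k(X_j)\,r_1 .
\]
By \eqref{local} and induction, $r_k=O_{m-1-k}(\mu\ell^{1-k})$ for $1\le k\le m-1$. Since $\mu\ell^{1-k}=\ep\ell^{-k-1}$, we have proved
\begin{equation}\label{local2}
|\pa_\tau^kX_j-f_k(X_j)|\le C\ep\,\ell_j^{-k-1},\qquad|\pa_\tau^k\pa_\te^iX_j|\le C\ep\,\ell_j^{-k-1}.
\end{equation}
The first bound holds for $1\le k\le m-1$. The second comes directly from \eqref{local}, and holds for $i\ge1$, $k+i\le m$.

\step{Step 5. Item ii).}
Let $\tau=\ep t\in\Delta_j$. By \eqref{ratio}, both $\ell_{j-1}$ and $\ell_j$ are comparable to $\ell:=\ell(I(t))$. Both $X_{j-1}$ and $X_j$ equal $I(t)$ at $\te=\Theta(t)$. By \eqref{local2} they therefore lie within $C\ep/\ell$ of $I(t)$ for all $\te$. They take values in $\KK_{\rho/2}$, where the $f_k$ have Lipschitz constants at most $C$. So for $0\le k\le m-1$, \eqref{local2} gives
\[
|\pa_\tau^k(X_j-X_{j-1})|\le C\ep\,\ell^{-k-1},\qquad|\pa_\tau^k(X_{j-1}-J)|\le C\ep\,\big(|L(t)|+\ell^{-k-1}\big).
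\]
The $k$-th derivative of the cutoff in \eqref{glue} is at most $C\ell^{-k}$, so the Leibniz rule yields \eqref{slow1}. In the same way, the second bound in \eqref{local2} yields \eqref{slow2}. \qed

\section{Appendix. Proof of Proposition \ref{order}.}\label{appD}
All constants below are independent of $\ep$ and $\tau$. As in \cite{MP1}, let $s$ be defined near the closure of $J([0,U))$ by $f=\fb+\omega\,\pa_\te s$, $\overline s=0$. We take $W:=1+\ep\,\pa_Is(J,\te)$ and $r:=w$.

\step{Step 1. The coefficients.}
At $\eta=0$, the function $\ep WP$ equals
\[
\Phi:=f(J+\ep V,\te)-\fb(J)-\ep\,\pa_\tau V-\Omega(J+\ep V,\te)\,\pa_\te V .
\]
We require its Taylor coefficients in $\ep$ of orders $0,\dots,m-1$ to vanish. Order $0$ gives $V_0-\overline{V_0}=s(J,\te)$. Order $j\ge1$ gives
\begin{equation}\label{hier}
\omega(J)\,\pa_\te V_j=H_j-\pa_\tau V_{j-1}.
\end{equation}
Here $H_j$ is a polynomial in $V_i$ and $\pa_\te V_i$, $i<j$. Its coefficients are multiples of derivatives of $f,g,\omega$ of order at most $j$, evaluated at $(J,\te)$. If $V_i$ has weight $i+1$ and $\pa_\te V_i$ has weight $i$, each monomial has weight at most $j$.

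The mean $\overline{V_{j-1}}$ occurs in $H_j$ only through $\pa_If\,\overline{V_{j-1}}-(\pa_I\omega\,\overline{V_{j-1}})\,\pa_\te V_0$. So the solvability condition for \eqref{hier} is
\[
d\overline{V_{j-1}}/d\tau=B\,\overline{V_{j-1}}+h_j ,
\]
where $h_j$ is already known. We solve this equation with the datum that makes $V_{j-1}(0,\te_0)=0$. Then \eqref{hier} determines $V_j-\overline{V_j}$. The last mean $\overline{V_{m-1}}$ is the constant for which $V_{m-1}(0,\te_0)=0$.

By induction, $\pa_\te V_j=O(w^j)$ and $V_j=O(w^{j+1})$, together with their $\tau$-derivatives up to order $m-j$. Indeed, $h_1=O(1)$ and $h_j=O(w^j)$ for $j\ge2$, with $m-j$ derivatives. Since $\alpha\ne0$, \eqref{propag} gives $\overline{V_{j-1}}=O(w^j)$ in both cases. The differential equation then bounds $m-j+1$ derivatives of $\overline{V_{j-1}}$, and \eqref{hier} gives the claim for $\pa_\te V_j$.

\step{Step 2. The majorants.}
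Let $\ep w\le c$, with $c$ small, and $|\eta|\le w$. Then $W$ is invertible and $Z-J=O(\ep w)$, so $Z$ stays in a fixed compact subset of $\Lambda$. The $k$-th derivatives in $\ep$ of $\ep V$, $\ep\pa_\tau V$ and $\pa_\te V$ are $O(w^k)$. Taylor's formula thus gives $\Phi=O(\ep^mw^m)$. Differentiating \eqref{P} in $\eta$, we find
\[
\pa_\eta P=\big(\pa_If-\pa_\te s\otimes\pa_I\omega-\omega\,\pa_\te\pa_Is\big)(J,\te)+O(\ep w)=B+O(\ep w).
\]
The last equality is the derivative in $I$ of $f=\fb+\omega\,\pa_\te s$. We may therefore take $\gamma_0=C_1\ep^{m-1}w^m$ and $\gamma_1=C_1\ep w$.

\step{Step 3. Conclusion.}
If $\alpha<0$, then $w=1$ and $\alpha+\kappa\gamma_1\le\alpha/2$ for small $c$. If $\alpha>0$, then $\int_0^\tau\gamma_1\le C_1c/\alpha$ and
\[
\int_0^\tau d\tau'\,e^{\alpha(\tau-\tau')}w(\tau')^m\le\frac{w(\tau)^m}{(m-1)\alpha}.
\]
In both cases \eqref{delta} gives $\delta\le C_2\ep^{m-1}w^m$, which is less than $r=w$ for small $c$. Proposition \ref{diff} now yields \eqref{ordest}. \qed

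\end{document}
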